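# Quantum Secret Authentication Code with an Optimal Key Length

Claude

*Autonomous unpublished manuscript*

## Abstract

This study determines, up to an absolute constant, how many key bits are needed to authenticate a quantum state. If an $m$-qubit message has conditional min-entropy at least $t$ given the adversary, then error $\varepsilon$ requires, and can be achieved with,
$$m-t+2\log(1/\varepsilon)\pm O(1)$$
key bits. The optimum is thus $2m+2\log(1/\varepsilon)\pm O(1)$ for arbitrarily entangled messages, $m+2\log(1/\varepsilon)\pm O(1)$ for unknown pure states, and $2\log(1/\varepsilon)\pm O(1)$ for any number of EPR halves. The proposed code has polynomial-size circuits and permits key recycling. The lower bound covers every one-way code with a uniform classical key that decodes untouched codewords perfectly.

***keywords: quantum message authentication, integrity, key length, min-entropy***

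## 1 Introduction

Since BB84 [1], eavesdroppers have usually been detected by sampling check qubits, which rarely exposes an attack on only a few qubits. Wei, Hwang and Tsai [2] therefore proposed a quantum secret authentication code (QSAC), in which keyed CNOT gates should spread every disturbance to the $n$ check qubits. Their estimate $(1/3)^{n/2}$ for the error is heuristic, and Section 2.2 shows that it fails.

Provably secure codes go back to Barnum, Crépeau, Gottesman, Smith and Tapp [3]. They apply a quantum one-time pad and then a purity testing code, using about $2m+2\log(1/\varepsilon)+2\log(m/n)$ key bits. Hayden, Leung and Mayers [4] and Portmann [5] proved composable security and key recycling. The authors of [4] expressed the belief that the additive logarithmic term could be reduced to a constant, pointing to the entanglement test of [6]. For pure messages they also halved the leading term, by using approximate encryption with Haar-random unitaries. When both ingredients have error $\varepsilon$, that variant takes $m+4\log(1/\varepsilon)+O(\log m)$ bits.

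However, these constructions have not been matched by lower bounds. The bound of [3] rests on the cost of encryption and concerns only the leading term. The same is true of the bound $m-t-1$ for entropically secure encryption [7]. Neither accounts for the $2\log(1/\varepsilon)$ bits that classical authentication requires [8].

This paper closes the gap. For every integer $t\in[-m,m]$ and every $0<\varepsilon\le 1/4$, the least key length $\kappa$ satisfies
$$m-t+2\log(1/\varepsilon)-7\;\le\;\kappa\;\le\;m-t+2\lceil\log(1/\varepsilon)\rceil+34 .$$
The case $t=-m$ removes the term that grows with $\log m$, as anticipated in [4], and shows that the remaining overhead is necessary. The case $t=0$ lowers the coefficient of $\log(1/\varepsilon)$ from 4 to the optimal 2, with efficient circuits.

Section 2 gives the code, its security proof and the lower bound. Section 3 treats three applications, and Section 4 concludes.

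## 2 Key-optimal quantum secret authentication code

This section first builds the two layers of the code, then combines them and proves the key length optimal.

### 2.1 Notations

Logarithms are binary and all registers are finite-dimensional. The symbol $\|\cdot\|_p$ denotes the Schatten norm, and $\|\cdot\|$ the operator or vector norm. The maximally mixed state of a register $X$ is $\pi_X$.

- $M$ is the message, of dimension $d=2^m$ with $m\ge1$.
- $E$ is the adversary's register, and $R$ is a reference that she cannot access.
- $S$ is a padding register, and $M'=MS$ has dimension $a$.
- $C$ is the codeword. In the constructions it has dimension $D=aT$, where $T=2^n$ and $n$ is the number of check qubits.

A **code** has a uniform key $k\in\{1,\dots,N\}$, encoding channels $\mathcal E_k:M\to C$, and completely positive trace-nonincreasing maps $\mathcal D_k:C\to M$ that describe acceptance. It satisfies $\mathcal D_k\mathcal E_k=\mathrm{id}$. Its key length is $\log N$.

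A **source** is a pure state $\psi$ on $MER$. It has **level $t$** if $\psi_{ME}\le 2^{-t}I_M\otimes\sigma_E$ for some state $\sigma$, that is, if $H_{\min}(M|E)\ge t$. Every source has level $-m$. A source with $\dim E\le2^e$ has level $-e$, and one with $\psi_{ME}$ separable has level $0$.

An **attack** is an isometry $A:CE\to CE'$. It may depend on the source and the code, but not on $k$.

A code has **error $\varepsilon$** on a class of sources if, for each source in the class and each attack, the following event has probability at most $\varepsilon$: the receiver accepts, and $MR$ fails the projection onto the support of $\psi_{MR}$. For pure states of $M$ this is the definition in [3].

The proposed codes satisfy a stronger condition. They have the form $\mathcal E_k(\rho)=V_k(\rho\otimes\pi_S)V_k^\dagger$ and $\mathcal D_k(\omega)=\operatorname{tr}_S V_k^\dagger\omega V_k$, with isometries $V_k$. Let $\Psi$ be $\psi$ tensored with a purification of $\pi_S$, and let $A_0=D^{-1}\operatorname{tr}_C A$, a contraction from $E$ to $E'$. The **strong error** is at most $\varepsilon$ if
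$$\mathbb E_k\,\|(V_k^\dagger AV_k-I\otimes A_0)\Psi\|^2\le\varepsilon .\tag{1}$$

Since $A_0$ does not act on $MR$, (1) implies error $\varepsilon$. Moreover, $A_0$ does not depend on $k$. Hence the accepted state, jointly with the key, is within $2\sqrt\varepsilon$ in trace norm of one in which the key is independent and only $E$ was attacked. This is total authentication [9] on the given class, so the key can be reused after acceptance.

### 2.2 The avalanche effect

In [2], qubits $1,\dots,n$ are the check qubits. The decoder applies a CNOT from qubit $i$ to a keyed target, for $i=n+m,\dots,1$. A bit flip on qubit $n+1$ spreads to that qubit's target. If the target is a message qubit, the flip spreads no further and is accepted. With uniform targets, the error is therefore at least $m/(n+m)$.

Two properties will replace this avalanche. The first spreads an attack, and the second spreads the message.

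#### A. Spreading the attack

Isometries $W_j:M'\to C$ are **$\eta$-detecting** if
$$\mathbb E_j\|W_j^\dagger BW_j\|_2^2\le(\eta/T)\,\|B\|_2^2\quad\text{for all traceless }B .$$

**Lemma 1.** *Let $a\ge2$ be a power of two and let $n\ge4$. There is a $(2^{12}/T)$-detecting family with $T^2$ members. Its circuits have size $\mathrm{poly}(\log D)$ and are computed efficiently from $j$ and a public random string of $\mathrm{poly}(\log D)$ bits. All but a fraction $D^{-4}$ of the strings give such a family.*

The proof adapts the moment and Gaussian comparison methods used for quantum expanders by Hastings [10] and Pisier [11].

*Proof.* Put $p=4\log D$, so that $p\le D$. Let $Z_W$ map a traceless $B$ to the tuple $(W_j^\dagger BW_j)_{j\le T^2}$. It suffices to obtain $\|Z_W\|^2\le2^{12}$. Consider first independent Haar isometries.

*Comparison with Gaussians.* Let $G_j$ be independent $D\times a$ complex Gaussian matrices with entry variance $1/D$. In the polar decomposition $G_j=W_j|G_j|$, the factor $W_j$ is Haar and independent of $|G_j|$. Since $\mathbb E\operatorname{tr}|G|^2=a$ and $\mathbb E\operatorname{tr}|G|^4=a(1+1/T)$, Hölder's inequality gives
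$$\mathbb E\operatorname{tr}|G|\ge a/\sqrt{1+1/T}.\tag{2}$$

The map $\Theta(Y)=\mathbb E\,|G|Y|G|$ commutes with unitary conjugations and fixes $I$. It therefore multiplies traceless matrices by a scalar $\alpha$. Taking its trace as a linear map and using (2),
$$\alpha=\frac{\mathbb E(\operatorname{tr}|G|)^2-1}{a^2-1}\ge1-\frac{a^2}{(a^2-1)(T+1)}\ge0.9 .$$
Define $Z_G$ like $Z_W$. Then $\mathbb E[Z_G\mid W]$ is $Z_W$ followed by $\Theta$ on each component. Jensen's inequality gives $\mathbb E\|Z_W\|_{2p}^{2p}\le0.9^{-2p}\,\mathbb E\|Z_G\|_{2p}^{2p}$.

*Decoupling.* Let $G'$ be an independent copy of $G$. Put $H=(G+G')/\sqrt2$ and $H'=(G-G')/\sqrt2$, which are again independent copies. Then
$$G^\dagger BG-G'^\dagger BG'=H^\dagger BH'+H'^\dagger BH,$$
and $\mathbb E\,G'^\dagger BG'=0$ for traceless $B$. Hence $\mathbb E\|Z_G\|_{2p}^{2p}\le4^p\,\mathbb E\|Z\|_{2p}^{2p}$, where $Z(B)=(H_j^\dagger BH_j')_j$ is defined on all matrices.

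*Moments.* Let $\#\mu$ count the cycles of a permutation $\mu$ of $\{1,\dots,p\}$, and let $\gamma$ be the $p$-cycle. Wick's formula gives
$$\mathbb E\operatorname{tr}\prod_{l=1}^pH_{j_l}H_{j_l}^\dagger=\sum_{\mu:\ j\circ\mu=j}a^{\#\mu}D^{\#(\gamma\mu)-p}.$$
The quantity $\mathbb E\|Z\|_{2p}^{2p}$ is the sum of the squares of these numbers over all tuples $j=(j_1,\dots,j_p)$. At most $(T^2)^{\min(\#\mu,\#\nu)}\le T^{\#\mu+\#\nu}$ tuples are fixed by both $\mu$ and $\nu$. As $aT=D$,
$$\mathbb E\|Z\|_{2p}^{2p}\le\Big(\sum_\mu D^{\#\mu+\#(\gamma\mu)-p}\Big)^2=\big(\mathbb E\operatorname{tr}(YY^\dagger)^p\big)^2,$$
where $Y$ is a $D\times D$ complex Gaussian matrix with entry variance $1/D$.

The standard bound for real Gaussian matrices gives $\mathbb E\|Y\|\le2\sqrt2$, and Gaussian concentration gives $\Pr[\|Y\|\ge2\sqrt2+u]\le e^{-Du^2}$ [12]. Since $p\le D$, it follows that $\mathbb E\|Y\|^{2p}\le(2\sqrt2+1)^{2p}\le16^p$. Using $D^2=2^{p/2}$,
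$$\mathbb E\|Z_W\|_{2p}^{2p}\le D^2(1024/0.81)^p\le1800^p.$$

*Circuits.* Let $W_j$ be a unitary applied to the input and $n$ qubits in state $|0\rangle$. Then $\|Z_W\|_{2p}^{2p}$ is a polynomial in the entries of these unitaries, and its coefficients have total absolute value $D^{O(p)}$. Each monomial involves at most $p$ of the unitaries, with equal degrees, at most $2p$, in each unitary and its conjugate. Its expectation is therefore nearly unchanged when the unitaries are $p$-wise independent approximate $2p$-designs. A design error of $D^{-O(p)}$ changes the total by at most 1.

Random circuits of $\mathrm{poly}(\log D,p,\log(1/\delta))$ gates from a fixed finite set form $2p$-designs with diamond-norm error $\delta$ [13]. Take the random bits of circuit $j$ to be the value at $j$ of a public random polynomial of degree less than $p$ over a sufficiently large binary field. Then $\mathbb E\|Z_W\|^{2p}\le2048^p$. By Markov's inequality, $\|Z_W\|^2>2^{12}$ has probability at most $2^{-p}=D^{-4}$. ∎

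The polynomial codes of [3] (see also [5]) give a weaker family that needs no public string.

**Lemma 2.** *If $C$ has $rn$ qubits, there is an explicit $(2r/T)$-detecting family of $T^2$ stabilizer encodings.*

*Proof.* Identify Pauli operators, up to phase, with $\mathbb F_T^{2r}$, so that commutation is given by the field trace of a symplectic form. For $x\in\mathbb F_T$, the line spanned by $(1,x,\dots,x^{2r-1})$ is a stabilizer group. Let $W_{x,y}$ encode into its syndrome-$y$ subspace.

Expanding the syndrome projectors gives $\mathbb E_y\|W_{x,y}^\dagger BW_{x,y}\|_2^2=\|B_x\|_2^2/T$. Here $B_x$ keeps the Pauli terms of $B$ that commute with the group. A nonidentity Pauli is kept only when $x$ is a root of a nonzero polynomial of degree less than $2r$. ∎

#### B. Spreading the message

Unitaries $U_i$ on $M'$ are **$(\theta,\delta)$-flattening** for a source if
$$\chi:=\mathbb E_i\,U_i(\psi_{ME}\otimes\pi_S)U_i^\dagger\le\theta\,\pi_{M'}\otimes\tau_E+\Delta$$
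for some state $\tau$ and some $\Delta\ge0$ with $\operatorname{tr}\Delta\le\delta$.

Allowing a constant $\theta>1$ avoids the extra $2\log(1/\varepsilon)$ bits of approximate encryption. Condensers play a similar role in classical key derivation [14].

**Lemma 3.** *For every integer $p\ge1$ there are $N_1=2^{m-t}$ explicit unitaries that are $(16,2^{4-p})$-flattening for every level-$t$ source. They use $72p(m+1)$ padding qubits and $\mathrm{poly}(m,p)$ gates.*

The proof combines the argument behind Voiculescu's inequality for free sums [15] with Margulis's groups of large girth [16].

*Proof.* The matrices $u=\begin{pmatrix}1&2\\0&1\end{pmatrix}$ and $v=\begin{pmatrix}1&0\\2&1\end{pmatrix}$ generate a free group (Sanov). Thus the conjugates $u^svu^{-s}$, $0\le s<2N_1d$, freely generate a subgroup $\mathbb F$. Label them $g_{i,x}$ and $h_{i,x}$, where $i\le N_1$ and $x\in\{0,1\}^m$.

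These generators and their inverses have row-sum norm at most $3(4d^3)^2\le2^{6(m+1)}$. Put $\ell=24p(m+1)+1$. Then no nonidentity element of word length at most $4p$ equals $I$ modulo $2^\ell$.

Let $\Gamma=\{g\in SL_2(\mathbb Z/2^\ell):g\equiv I\bmod2\}$. An element is determined by its first three entries, so $|\Gamma|=2^{3(\ell-1)}$. Let $S$ have basis $\Gamma$, let $L(g)$ be left multiplication, and let $\mathsf H$ be the $m$-qubit Hadamard transform. Define
$$U_i=\Big(\sum_x|x\rangle\langle x|\otimes L(g_{i,x})\Big)\,\mathsf H\,\Big(\sum_y|y\rangle\langle y|\otimes L(h_{i,y})\Big).$$
Reversible modular arithmetic implements $U_i$ in polynomial size.

Given $\psi_{ME}\le2^{-t}I\otimes\sigma$, put $\tau=(\sigma+\psi_E)/2$ and $Y=\tau^{-1/2}\psi_{ME}\tau^{-1/2}$. Then
$$\|Y\|\le2^{1-t},\qquad\operatorname{tr}_MY\le2I .$$
Write $X_i=U_i(Y\otimes I)U_i^\dagger$ and $X=\sum_iX_i$.

First interpret these formulas on $\ell^2(\mathbb F)$ in place of $S$. The operator $X_i$ involves the words $g_{i,x}h_{i,y}h_{i,y'}^{-1}g_{i,x'}^{-1}$. Such a word is trivial only when $x=x'$ and $y=y'$. Hence the coefficient of the group identity in $X_i$ is $\pi_M\otimes\operatorname{tr}_MY\le(2/d)I$.

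Let $Q_i$ project onto the reduced words that begin with a generator of index $i$ or its inverse. These projectors are mutually orthogonal. Every nontrivial word in the generators of index $i$ maps the range of $I-Q_i$ into the range of $Q_i$. Therefore $\|(I-Q_i)X_i(I-Q_i)\|\le2/d$. For a unit vector $\xi$, splitting $\xi=Q_i\xi+(I-Q_i)\xi$ in the $i$th term gives
$$\Big(\sum_i\|X_i^{1/2}\xi\|^2\Big)^{1/2}\le\sqrt{\|Y\|}+\sqrt{2N_1/d}\le2\sqrt{2^{1-t}} .$$
So on $\ell^2(\mathbb F)$ one has $\|X\|\le b:=8N_1/d$.

Now return to $\Gamma$. The words in $X^p$ have length at most $4p$, so the coefficient of the identity in $X^p$ is the same for both groups. This gives $\||\Gamma|^{-1}\operatorname{tr}_SX^p\|\le b^p$. Finally,
$$\chi=\frac{\tau^{1/2}X\tau^{1/2}}{N_1|\Gamma|},\qquad X\le2bI+\frac{X^p}{(2b)^{p-1}} .$$
The first term contributes $16\,\pi_{M'}\otimes\tau$. The second contributes a positive operator of trace at most $d\,b^p/(N_1(2b)^{p-1})=2^{4-p}$. ∎

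When the adversary's register is bounded, padding can be avoided. The following net argument extends those used for approximate randomization [17].

**Lemma 4.** *For each integer $0\le e\le m$ there are $N_1=2^{m+e}$ unitaries on $M$ that are $(160,0)$-flattening for every source with $\dim E\le2^e$.*

*Proof.* Choose independent Haar unitaries. For $d\times2^e$ matrices with $\|V\|\le1$ and $\|\Xi\|_2\le1$, put
$$f(V,\Xi)^2=\sum_i|\operatorname{tr}\Xi^\dagger U_iV|^2 .$$
If $G=U|G|$ is a $d\times d$ Gaussian matrix with entry variance $1/d$, then (2) with $T=1$ gives $\mathbb E[G\mid U]=cU$ with $c^2\ge1/2$. By Jensen's inequality,
$$\mathbb E\exp\big(\tfrac d4|\operatorname{tr}\Xi^\dagger UV|^2\big)\le\mathbb E\exp\big(\tfrac d2|\operatorname{tr}\Xi^\dagger GV|^2\big)\le2 .$$
Thus $\Pr[f^2\ge40N_1/d]\le2^{N_1}\exp(-10N_1)$.

Each of the two unit balls has a $1/4$-net of size at most $9^{2N_1}$. Since $2\cdot9^4<\exp(10)$, some choice of unitaries has $f^2\le40N_1/d$ on both nets. The function $f$ is the norm of a sesquilinear map, so its supremum is at most twice its maximum on the nets. Hence $f^2\le160N_1/d$ everywhere.

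Viewing $V$ as a vector in $ME$, this says $\mathbb E_iU_i|V\rangle\langle V|U_i^\dagger\le(160/d)I$. Every pure state $\rho$ on $ME$ is given by a vector $(I\otimes\rho_E^{1/2})|V\rangle$ with $\|V\|\le1$. Hence $\mathbb E_iU_i\rho U_i^\dagger\le160\,\pi_M\otimes\rho_E$. Mixed states follow by linearity. ∎

### 2.3 The proposed QSAC

Fix a flattening family $\{U_i\}$ and a detecting family $\{W_j\}$. The key is $k=(i,j)$, and $V_k=W_jU_i$. This two-layer arrangement follows [3].

#### A. QSAC encoding

**Step 1.** Append the padding $S$, if any, in a uniformly random basis state.

**Step 2.** Apply $U_i$ to $MS$.

**Step 3.** Append $n$ check qubits in state $|0\rangle$, apply the circuit for $W_j$, and send the result.

#### B. QSAC decoding

**Step 1.** Invert the circuit for $W_j$.

**Step 2.** Measure the check qubits, and reject unless all outcomes are 0.

**Step 3.** Apply $U_i^\dagger$, discard $S$, and output $M$.

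### 2.4 Security analysis and discussions

This section proves the integrity of the proposed code and then the optimality of its key.

**Theorem 1.** *Let $0<\varepsilon\le1/4$ and $\lambda=\lceil\log(1/\varepsilon)\rceil$. There are codes of strong error at most $\varepsilon$ with the following parameters.*

| | Sources | Key bits | Codeword qubits | Circuits |
|---|---|---|---|---|
| (a) | level $t$ | $m-t+2\lambda+34$ | $O(m\lambda)$ | polynomial size, public string |
| (b) | level $t$ | $m-t+2\lambda+2\log m+O(1)$ | $O(m\lambda)$ | polynomial size, explicit |
| (c) | all | $2m+2\lambda+24$ | $m+\lambda+12$ | polynomial size, public string |
| (d) | $\dim E\le2^e$, $0\le e\le m$ | $m+e+2\lambda+40$ | $m+\lambda+20$ | existence only |

*The public string is that of Lemma 1. It is chosen once and is known to the adversary.*

*Proof.* Let the two families be $(\theta,\delta)$-flattening and $\eta$-detecting. Put $A'=A-I\otimes A_0$ and
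$$\Lambda=\mathbb E_j\,(W_j^\dagger A'W_j)^\dagger(W_j^\dagger A'W_j).$$
Then $0\le\Lambda\le4I$, and the left side of (1) equals $\operatorname{tr}\Lambda\chi$.

For a state $\tau$ on $E$, expand $A'\tau^{1/2}=\sum_{x,y}B_{xy}\otimes|x\rangle\langle y|$ in bases of $E'$ and $E$. The matrices $B_{xy}$ are the traceless parts of the blocks of $A\tau^{1/2}$. Hence $\sum\|B_{xy}\|_2^2\le\|A\tau^{1/2}\|_2^2=D$, and
$$\operatorname{tr}\Lambda(\pi_{M'}\otimes\tau)=\frac1a\sum_{x,y}\mathbb E_j\|W_j^\dagger B_{xy}W_j\|_2^2\le\eta .\tag{3}$$
The strong error is therefore at most $\theta\eta+4\delta$. The four rows follow from these choices.

- (a) Use Lemma 3 with $p=\lambda+7$ and Lemma 1 with $n=\lambda+17$.
- (b) Use the same flattening, and add maximally mixed qubits until the length is a multiple of $n$. For $n\ge\lambda$, Lemma 2 has $r=O(m)$, so $n=\lambda+\log m+O(1)$ suffices.
- (c) The $4^m$ Pauli operators are $(1,0)$-flattening. Use Lemma 1 with $n=\lambda+12$.
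- (d) Use Lemma 4, and Lemma 1 with $n=\lambda+20$. ∎

The converse assumes only the weaker notion of error. It allows arbitrary encoding channels and any codeword length.

**Theorem 2.** *Let $t\in[-m,m]$ be an integer and let $0<\varepsilon<1$. Every code with error $\varepsilon$ on level-$t$ sources satisfies*
$$N\ge(1-\sqrt\varepsilon)^4\,\frac{2^{m-t}}{8\varepsilon^2},\qquad\dim C\ge\frac{2^m}{2\varepsilon}.$$
*Only sources with $\dim E=2^{\max(-t,0)}$ are needed for this conclusion.*

As in the classical bound [8], the proof multiplies an impersonation probability by a key-guessing probability. The additional factor $2^{m-t}$ arises because authentication forces encryption [3].

*Proof.* Define a pure state $\phi$ as follows. The first $|t|$ qubits of $M$ are maximally entangled with $E$ if $t<0$, and with a reference $R_0$ if $t>0$. The other qubits of $M$ are $|0\rangle$, and unused registers are trivial. The projector $\Pi$ onto the support of $\phi_{ME}$ satisfies $\operatorname{tr}_M\Pi=2^tI_E$. Also $\phi_{ME}\le2^{-t}I\otimes\pi_E$.

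Let $P,Q$ range over the $d^2$ Hermitian Pauli operators on $M$. With one more reference qubit $R_1$, define the level-$t$ sources
$$\psi^{P,Q}=(P\phi\otimes|0\rangle+QP\phi\otimes|1\rangle)/\sqrt2 .$$
This state is fixed by $Q\otimes\sigma_x$ on $MR_1$. So, under any attack, acceptance together with outcome $-1$ for that observable has probability at most $\varepsilon$. Write
$$\rho_k^P=(\mathcal E_k\otimes\mathrm{id})(P\phi_{ME}P),\qquad\bar\rho^P=\mathbb E_k\rho_k^P,\qquad\tau=\mathbb E_P\bar\rho^P .$$
Then $\tau=\sigma_C\otimes\pi_E$, where $\sigma_C=\mathbb E_k\mathcal E_k(\pi_M)$. Let $Q_0$ be $\sigma_x$ on the first message qubit.

**Step 1: any fixed state of $C$ is accepted with probability at most $2\varepsilon$.** Use $\psi^{I,Q_0}$ and replace the codeword by that state. Since $\langle\phi|Q_0|\phi\rangle=0$, the qubit $R_1$ is maximally mixed. It is also independent of the receiver's output. Conditioned on acceptance, outcome $-1$ thus has probability $1/2$.

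For each key, the encodings of the $d$ basis states have orthogonal supports and are accepted with certainty. So $\pi_C$ is accepted with probability at least $d/\dim C$, which proves the bound on $\dim C$.

**Step 2: no measurement guesses $k$ from $\rho_k^P$ with probability above $4\varepsilon$.** Suppose one succeeds with probability $g$. Apply it to the codeword and $E$ for the source $\psi^{P,Q_0}$, and on outcome $k'$ send $\mathcal E_{k'}(\pi_M)$. The guess is correct with probability at least $g/2$. In that case the receiver accepts $\pi_M$, independent of the reference, and outcome $-1$ has probability $1/2$. Hence $g/4\le\varepsilon$.

**Step 3: $\|\bar\rho^P-\tau\|_1\le2\sqrt\varepsilon$.** Dilate $\mathcal E_k$ to an isometry $V_k$, and $\mathcal D_k$ to a contraction $J_k$. Perfect decoding gives $J_kV_k=I_M\otimes|\zeta_k\rangle$ for a unit vector $\zeta_k$ of the two environments. The contraction $\langle\zeta_k|J_k$ is a left inverse of the isometry $V_k$, so it equals $V_k^\dagger$.

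Attack $\psi^{P,Q}$ with a Hermitian unitary $O$ on $CE$. The accepted vector has component $B_k\psi^{P,Q}$ along $\zeta_k$, where $B_k=V_k^\dagger OV_k$. Projecting this component onto outcome $-1$ gives
$$\tfrac14\,\mathbb E_k\|(B_k-QB_kQ)P\phi\|^2\le\varepsilon .$$
Consequently,
$$|\operatorname{tr}O(\bar\rho^P-\bar\rho^{QP})|=|\mathbb E_k\langle P\phi|(B_k-QB_kQ)|P\phi\rangle|\le2\sqrt\varepsilon .$$
Maximize over $O$ and average over $Q$.

**Step 4: a measurement that guesses the key.** Put $\Omega_k^P=(\mathcal D_k^\dagger\otimes\mathrm{id})(P\Pi P)$. Then $0\le\Omega_k^P\le I$ and $\operatorname{tr}\Omega_k^P\rho_k^P=1$. Since $\mathbb E_PP\Pi P=2^{t-m}I$, Step 1 shows that some $P$ satisfies
$$\mathbb E_k\operatorname{tr}\Omega_k^P\tau\le2^{t-m+1}\varepsilon .\tag{4}$$
Fix this $P$ and omit it from the notation. Inverses below are taken on the support of $\tau$, which contains that of $\bar\rho$.

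Following the smoothing method of Datta and Renner [18], set
$$\Delta=(\bar\rho-\tau)_+,\qquad F=\tau^{1/2}(\tau+\Delta)^{-1/2},\qquad\rho_k'=F\rho_kF^\dagger .$$
Then $\operatorname{tr}\Delta\le\sqrt\varepsilon$ by Step 3. Also $\|F\|\le1$ and $\mathbb E_k\rho_k'\le\tau$. As $I-(F+F^\dagger)/2\ge0$ and the square root is operator monotone,
$$1-\operatorname{Re}\operatorname{tr}F\bar\rho\le\operatorname{tr}(\tau+\Delta)-\operatorname{tr}\tau^{1/2}(\tau+\Delta)^{1/2}\le\sqrt\varepsilon .$$
The operator $\Omega_k$ dominates the support projector of $\rho_k$. By Cauchy–Schwarz, $\operatorname{tr}\Omega_k\rho_k'\ge|\operatorname{tr}F\rho_k|^2$, and so
$$\mathbb E_k\operatorname{tr}\Omega_k\rho_k'\ge(1-\sqrt\varepsilon)^2.\tag{5}$$

The positive operators $N^{-1}F^\dagger\tau^{-1/2}\rho_k'\tau^{-1/2}F$ sum to at most $I$. They therefore extend to a measurement, and Step 2 gives
$$N^{-1}\,\mathbb E_k\|\tau^{-1/4}\rho_k'\tau^{-1/4}\|_2^2\le4\varepsilon .\tag{6}$$
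Finally, $\|\tau^{1/4}\Omega_k\tau^{1/4}\|_2^2\le\operatorname{tr}\Omega_k^2\tau\le\operatorname{tr}\Omega_k\tau$. Applying Cauchy–Schwarz to (5), and then using (6) and (4), yields
$$(1-\sqrt\varepsilon)^4\le4\varepsilon N\cdot2^{t-m+1}\varepsilon .\qquad∎$$

For $\varepsilon\le1/4$, Theorem 2 gives $\log N\ge m-t+2\log(1/\varepsilon)-7$. Together with Theorem 1(a), this proves the bounds stated in the introduction. Codes (c) and (d) are optimal up to an additive constant in both key length and codeword length.

## 3 Applications

**Unknown pure states.** These are level-0 sources, so $m+2\log(1/\varepsilon)+O(1)$ key bits suffice. The lower bound also holds under the literal definition of [3], which has no reference system, as the following reduction shows.

Let $B_i$ be the Kraus operators of the key-averaged accepting map under an attack. Suppose $\sum_i\|(I-|\xi\rangle\langle\xi|)B_i\xi\|^2\le\varepsilon$ for all unit vectors $\xi$. Fix a unit vector $\xi$ and put $a_i=\langle\xi|B_i|\xi\rangle$. For a unit vector $\zeta\perp\xi$, the hypothesis applied to $(\xi\pm\zeta)/\sqrt2$ gives $\sum_i|a_i-\langle\zeta|B_i|\zeta\rangle|^2\le4\varepsilon$. Hence
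$$\sum_i\|(B_i-a_i)\zeta\|^2\le5\varepsilon,\qquad\sum_i\|(B_i-a_i)\xi\|^2\le\varepsilon .$$
By Cauchy–Schwarz, $\sum_i(B_i-a_i)^\dagger(B_i-a_i)\le6\varepsilon I$. The code thus has error $6\varepsilon$ on all sources with trivial $E$, and Theorem 2 applies with $t=0$.

**Simulation-based security.** The definition in [19] compares the key-averaged output, in trace distance, with an ideal process. That process acts only on $E$ and either delivers $M$ untouched or rejects. Distance $\varepsilon$ implies error $\varepsilon$, so Theorem 2 applies with $t=-m$.

Code (c) attains distance $\varepsilon$, by the usual Pauli twirl argument. Expand $W_j^\dagger AW_j=\sum_PP\otimes A_{j,P}$. Averaging over the one-time pad removes all cross terms from the accepting map. The terms with $P=I$ act only on $E$, and the others have total probability at most $\varepsilon$ by (3). The rejecting branch is also given by a map on $E$, because the encrypted message is maximally mixed.

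A simulator accepts with the $P=I$ terms and rejects with everything else. It differs from the real process by moving probability at most $\varepsilon$ from acceptance to rejection. The optimal key length for this definition is therefore $2m+2\log(1/\varepsilon)\pm O(1)$.

**Entanglement distribution.** Suppose the sender transmits halves of $m$ EPR pairs and keeps the other halves. The source has level $m$ and needs no flattening. Lemma 1 and (3) give a one-way protocol with $2\lambda+24$ key bits and $\lambda+12$ check qubits, for every $m$. By Theorem 2, both numbers are optimal up to a constant.

## 4 Conclusions

One-way authentication of $m$ qubits with conditional min-entropy $t$ costs $m-t+2\log(1/\varepsilon)\pm O(1)$ key bits. The upper bound combines a lossless flattening of the message with a detection layer whose key is independent of the message length. The lower bound shows that the costs of hiding the message and of detecting forgery add.

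The additive constants have not been optimized. The efficient key-optimal codes use a public random string, and the fully explicit version pays about $2\log m$ extra bits. For intermediate $t$, the efficient code also has a longer codeword than the existential code (d). Whether one explicit, efficient code can have both optimal key length and optimal codeword length remains open.
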